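\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\ip}{\mathfrak{p}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
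\title[Resolutions of doubly exponential length]
{Hironaka resolutions of doubly exponential length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification 14E15, 14Q20, 13P10}

\begin{abstract}
Let $X$ be an algebraic variety over an algebraically closed field.
A resolution of singularities of $X$ is {\em permissible} if it is a sequence of blow-ups with smooth,
normally flat centres. Hironaka proved that one exists in characteristic zero.
For all large $n$ and $D$ we construct normal complete intersections, given by equations of degree at most $D$
in at most $n$ variables, for which {\em every} permissible resolution consists of more than $D^{2^{cn}}$ blow-ups,
where $c>0$ is an absolute constant.
The bound holds in any characteristic and for any choice of centres.
If $D \ge n$, the variety can be taken of codimension three.
For intersections of quadrics we get the bound $2^{2^{cn}}$.
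Thus Hironaka's theorem, in its original form, does not hold with a singly exponential number of blow-ups.
We also show that $D^{2^{\Theta(n)}}$ is the worst-case number of point blow-ups needed to make a variety
normally flat along a line at a given point.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be an algebraic variety (reduced and irreducible) over an algebraically closed field $\kk$, and let
$Z \subset X$ be a smooth closed subscheme with the ideal sheaf ${\mathcal I}_Z \subset \Oo_X$.
One says that $X$ is {\em normally flat} along $Z$ at a point $p \in Z$ if, for every $\mu \ge 0$, the stalk of
${\mathcal I}_Z^\mu/{\mathcal I}_Z^{\mu+1}$ at $p$ is a flat $\Oo_{Z,p}$-module.

\begin{definition}\label{def:permissible}
A smooth closed subscheme $Z \subsetneq X$, not necessarily connected, is a {\em permissible centre} if $X$ is
normally flat along $Z$ at each point of $Z$.
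A {\em permissible resolution} of $X$ of {\em length} $s$ is a sequence
$$X=Y_0 \longleftarrow Y_1 \longleftarrow \cdots \longleftarrow Y_s$$
of blow-ups with permissible centres $Z_i \subset Y_i$, such that $Y_s$ is smooth.
We denote by $\lambda(X)$ the least length of a permissible resolution, with $\lambda(X)=\infty$ if there is none.
\end{definition}

Hironaka's theorem \cite[Main Theorem I$^*$]{Hironaka} implies that $\lambda(X)$ is finite in characteristic zero.
We ask how large it can be when the ideal of $X \subset \Aff^n$ is generated in degree at most $D$.
The degree of such a variety and the multiplicities of its points do not exceed $D^n$.
Is there a singly exponential bound, $D^{n^{O(1)}}$, for $\lambda(X)$ as well?

The answer is negative.
We exhibit normal complete intersections with $\lambda(X)>D^{2^{cn}}$, including ones of codimension three
(Theorem~\ref{th:main}), and complete intersections of quadrics with $\lambda(X)>2^{2^{cn}}$
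(Corollary~\ref{cor:quadrics}).
Since $\lambda(X)$ is a minimum over all choices of centres, these bounds apply to every resolution procedure
with permissible centres, canonical or not.

To control all choices at once, we arrange that there is only one.
Our variety contains a line $L$ of singular points.
We blow up a point of $L$, then the point above it on the strict transform of $L$, and so on.
A quadratic factor in the equations confines any permissible centre through the current point to the line.
The line itself is not permissible as long as the normal cone along it has torsion, and we show that torsion of
doubly exponential order survives for doubly exponentially many steps.
During these steps the only permissible centre through the current point is, locally, that point.

\subsection*{History and Motivation}

Normal flatness was introduced in \cite{Hironaka} as the generalization of equimultiplicity from hypersurfaces to
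arbitrary varieties.
By a theorem of Bennett \cite{Bennett}, it amounts to the Hilbert--Samuel function being locally constant along the centre.
The constructive proofs of Villamayor \cite{Villamayor89} and of Bierstone and Milman \cite{BM} use such centres,
as do the strong resolution of W{\l}odarczyk \cite{Wlodarczyk15} and the resolution of excellent surfaces by
Cossart, Jannsen and Saito \cite{CJS}.

The complexity of resolution has been studied mainly from above.
It is polynomial for plane curves \cite{Teitelbaum}, and Blanco \cite{Blanco} estimated it for Villamayor's algorithm in a
monomial case.
Bierstone, Grigoriev, Milman and W{\l}odarczyk \cite{BGMW} proved that the complexity of the simplified
Hironaka algorithm on an $n$-dimensional ambient variety is bounded by a function of the Grzegorczyk class
${\mathcal E}^{n+3}$. They left the strong form of desingularization to later work.

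An estimate for one algorithm does not say how many blow-ups are unavoidable.
A singly exponential lower bound is easy to obtain from curves (Example~\ref{ex:curve}).
To our knowledge, no lower bound for $\lambda(X)$ beyond the singly exponential range has appeared in the literature.

\subsubsection*{Relation to other notions of resolution}

Singularities can also be resolved without normal flatness, for example through principalization
\cite{Wlodarczyk05} or by equimultiple centres \cite{Villamayor14}.
Our lower bound does not apply to such resolutions, and in particular not to the algorithm analyzed in \cite{BGMW}.
We also do not prove a matching upper bound for $\lambda(X)$.
The upper bound in Section~\ref{sec:upper} concerns only the quantity which our construction makes large.

\subsubsection*{Relation to lower bounds in commutative algebra}

The doubly exponential growth comes from the ideals of Mayr and Meyer \cite{MM}, in the version of Bayer and
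Stillman \cite{BS}.
These ideals are not radical.
Doubly exponential bounds for generators of prime ideals were obtained by Chistov \cite{Chistov} and by McCullough and
Peeva \cite{MP}.
Our prime ideals are generated by regular sequences of small degree, so their generators and syzygies are simple,
and the growth appears in their normal cones.

Two other known ideas are used below.
The replacement of an ideal by one with three generators is in the tradition of Bruns \cite{Bruns}, and our formula
for it is a variant of the one in \cite{McCullough}.
Point blow-ups directed by a curve are familiar from Hironaka's work and from the theory of Nash multiplicity
sequences \cite{LJ, Hickel, BEP}.

\subsection*{Organization of the paper}

In Section~\ref{sec:flat} we prove the one consequence of normal flatness that we need, and describe blow-ups directed
by a line.
In Section~\ref{sec:torsion} we derive from the Mayr--Meyer theorem systems of forms, depending on a parameter,
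with torsion of doubly exponential order.
In Section~\ref{sec:variety} we attach a normal complete intersection to each such system.
Section~\ref{sec:forced} contains the proof of the lower bound (Theorem~\ref{th:main}).
In Section~\ref{sec:upper} we show that blow-ups directed by a line achieve normal flatness in at most
doubly exponentially many steps (Theorem~\ref{th:line}).

\section{Normal flatness}\label{sec:flat}

All points below are closed points.
For a nonzero polynomial $\Phi$ and a point $p \in \Aff^n$, let $\ord_p \Phi$ be the order of vanishing of $\Phi$ at $p$.
The order $\ord_p I$ of a nonzero ideal is the least order of its elements.
The next lemma is a special case of Hironaka's criterion for normal flatness \cite[Chapter II]{Hironaka}.
We include its short proof.

\begin{lemma}\label{le:order}
Let $X \subsetneq \Aff^n$ be a variety with the ideal $I$, and let $Z$ be a smooth closed subscheme of an open subset of $X$.
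If $X$ is normally flat along $Z$ at $p \in Z$, then $\ord_q I \ge \ord_p I$ for all $q \in Z$ in a neighbourhood of $p$.
\end{lemma}

\begin{proof}
We work in the local ring $\Oo$ of $\Aff^n$ at $p$.
The ideal $\ip$ of $Z$ is generated by a part $s_1, \ldots ,s_a$ of a regular system of parameters.
Let $\mu$ be the largest integer with $I \subset \ip^\mu$.
Then $\ord_q I \ge \mu$ for all $q \in Z$ near $p$, so it is enough to find in $I$ an element of order $\mu$ at $p$.

In the exact sequence of $\Oo/\ip$-modules
$$0 \longrightarrow (I+\ip^{\mu+1})/\ip^{\mu+1} \longrightarrow \ip^\mu/\ip^{\mu+1}
\longrightarrow \ip^\mu/(I+\ip^{\mu+1}) \longrightarrow 0$$
the last term is flat and finitely generated, hence free.
So the first term is a direct summand of the second, and it is nonzero by the choice of $\mu$.
By Nakayama's lemma, it is not contained in the product of $\ip^\mu/\ip^{\mu+1}$ with the maximal ideal.
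Thus $I$ contains an element $\sum_{|\alpha|=\mu} c_\alpha s^\alpha$ in which some $c_\alpha$ is a unit.
This element has order $\mu$ at $p$.
\end{proof}

\begin{convention}\label{con:forms}
From now on one variable, $t$, is distinguished.
A {\em form of degree} $\mu$ is a polynomial which is homogeneous of degree $\mu$ in the remaining variables, with
coefficients in $\kk[t]$.
When $t$ is to be counted too, we speak of the {\em total degree}.
For an ideal $J$, the saturation $J:t^\infty$ consists of all $G$ such that $t^sG \in J$ for some $s \ge 0$.
\end{convention}

\begin{notation}\label{no:directed}
Write the coordinates in $\Aff^n$ as $(t, \w)$.
Let $L$ be the line $\{ \w=0 \}$, and $\ia=(\w)$ its ideal.
Let $X$ be a variety containing $L$, with the prime ideal $I \subset \ia$.
The substitution $\w \mapsto t\w$ is an automorphism $\sigma$ of $\kk[t^{\pm 1}, \w]$.
For $j \ge 0$ put
$$I_j:= \sigma^j \bigl(I\, \kk[t^{\pm 1}, \w]\bigr) \cap \kk[t, \w],$$
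and let $X_j \subset \Aff^n$ be the variety of the prime ideal $I_j$.
\end{notation}

\begin{remark}\label{re:directed}
\begin{enumerate}[(i)]
\item
We have $X_0=X$, since $t \notin I$.
By the usual formula for the strict transform, $X_{j+1}$ is the affine chart of the blow-up of $X_j$ at the origin
in which the exceptional divisor is $\{ t=0 \}$.
\item
If $I \subset \ia^\nu$, then $I_j \subset \ia^\nu$ for all $j$, because $t$ is not a zero divisor modulo $\ia^\nu$.
In particular, each $X_j$ contains $L$.
\item
The modules $(\ia^\mu+I_j)/(\ia^{\mu+1}+I_j)$ are finitely generated over $\kk[t]$.
Hence $X_j$ is normally flat along $L$ at the origin if and only if none of them has a nonzero element
annihilated by a power of $t$.
\end{enumerate}
\end{remark}

\begin{example}\label{ex:curve}
Let $n, D \ge 3$.
The equations $x_{i+1}=x_i^D$, for $1 \le i \le n-2$, and $x_n^2=x_1x_{n-1}^2$ define a curve in $\Aff^n$ isomorphic to
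the cusp $y^2=x^{2k+1}$ with $k=D^{n-2}$.
Each blow-up of its singular point lowers $k$ by one, so this curve has $\lambda=D^{n-2}$.
\end{example}

\section{Systems of forms with large torsion}\label{sec:torsion}

\begin{definition}\label{def:torsion}
Let $\x=(x_1, \ldots ,x_\ell)$, and let $J \subset \kk[t, \x]$ be an ideal generated by forms.
The {\em torsion order} $\tor (J)$ is the least integer $\tau \ge 0$ such that $t^\tau (J:t^\infty) \subset J$.
For a system of forms $\f=(f_1, \ldots ,f_k)$ we write $(\f)$ for the ideal which it generates, and $\tor(\f)$
for the torsion order of this ideal.
\end{definition}

\begin{remark}\label{re:torsion}
The ideal $J:t^\infty$ is generated by finitely many forms.
So $\tor(J)$ is finite, and $j< \tor(J)$ if and only if there is a form $G \in J:t^\infty$ with $t^jG \notin J$.
\end{remark}

The following theorem is due to Mayr and Meyer for $d=2$.
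For arbitrary $d$ see \cite{BS}, where about $10m$ variables are used.

\begin{proposition}[\cite{MM, BS}]\label{prop:MM}
There is an absolute integer constant $C_0 \ge 1$ with the following property.
For all integers $m \ge 1$ and $d \ge 2$ there exist nonzero binomials $g, p_1, \ldots ,p_r$ over $\kk$, of degrees at most
$C_0d$, in at most $C_0m$ variables, with $r \le C_0m$, such that $g \in (p_1, \ldots ,p_r)$, while in every representation
$g=\sum_i a_ip_i$ some product $a_ip_i$ has degree at least $d^{2^m}$.
\end{proposition}

We turn a degree bound of this kind into torsion by homogenizing with a product of two variables.

\begin{lemma}\label{le:homogenize}
Let $g, p_1, \ldots ,p_r$ be nonzero polynomials of degrees at most $\delta$ in variables $\xi$.
Suppose that $g \in (p_1, \ldots ,p_r)$, and that in every representation $g=\sum_i a_ip_i$ some $a_ip_i$ has degree at least
$\Delta$.
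Let $h$ be a new variable, and
$$F_i:=(th)^\delta\, p_i\bigl(\xi/(th)\bigr) \in \kk[t, \xi, h].$$
Then $\F=(F_1, \ldots ,F_r)$ consists of nonzero forms of degree $\delta$ and total degree at most $2\delta$, and
$\tor(\F) \ge \Delta-\delta$.
\end{lemma}

\begin{proof}
The assertions about degrees are clear.
Put $P_i(\xi,h):=h^\delta p_i(\xi/h)$ and $P(\xi,h):=h^\delta g(\xi/h)$, so that $F_i=P_i(\xi,th)$.
Homogenizing a representation of $g$, we get
\begin{equation}\label{eq:homogeneous}
h^sP=\sum_i A_iP_i
\end{equation}
for some $s \ge 0$.
Choose the least such $s$.
The polynomials $A_i$ can be taken homogeneous of degree $s$, and setting $h=1$ shows that $s+\delta \ge \Delta$.

Let $G:=h^sP(\xi,th)$.
Substituting $th$ for $h$ in (\ref{eq:homogeneous}), we obtain $t^sG \in (\F)$.
Conversely, suppose that $t^jG \in (\F)$.
Setting $h=1$ we see that $t^jP(\xi,t)$ lies in the ideal generated by the $P_i(\xi,t)$, hence $j \ge s$.
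It follows that $\tor(\F) \ge s \ge \Delta-\delta$.
\end{proof}

\begin{definition}\label{def:admissible}
A system $\f=(f_1, \ldots ,f_k)$ of nonzero forms in $\kk[t, \x]$, of degrees $\delta_1, \ldots ,\delta_k$, is
{\em admissible} if
\begin{enumerate}[(A)]
\item
$f_1$ does not involve $t$, and $1 \le \delta_1 \le \delta_i$ for all $i$;
\item
none of the integers $\delta_i+3$ is zero in $\kk$.
\end{enumerate}
\end{definition}

Condition (B) will be used only to prove that our varieties are irreducible and normal.
It is easy to meet, since of two consecutive integers at most one is zero in $\kk$.

\begin{lemma}\label{le:systems}
There is an absolute constant $C_1$ such that for all $m \ge 1$ and $d \ge 2$ there exist admissible systems $\f$,
with $\ell \le C_1m$ and $\tor(\f) \ge d^{2^m}$, of each of the following two kinds:
\begin{enumerate}[(i)]
\item
$k \le C_1m$, and each $f_i$ has at most two terms and total degree at most $C_1d$;
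\item
$k=3$, and each $f_i$ has total degree at most $C_1(d+m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the binomials of Proposition~\ref{prop:MM} for the parameters $m+C_0$ and $d$.
Apply Lemma~\ref{le:homogenize} with $\delta \in \{ C_0d,\ C_0d+1 \}$.
For either value of $\delta$ we get a system $\F=(F_1, \ldots ,F_r)$ in $S:=\kk[t, \xi,h]$ with
$$\tor(\F) \ge d^{2^{m+C_0}}-\delta \ge 4^{C_0}d^{2^m}-C_0d-1 \ge d^{2^m}.$$
Let $a,b$ be new variables.

For (i), choose $\rho \in \{ 1,2 \}$ and $\delta$ so that $\rho+3$ and $\delta+3$ are nonzero in $\kk$, and let
$\f:=(a^\rho, F_1, \ldots ,F_r)$.
This system is admissible.
Setting $a=0$, we see that an element of $S$ lies in $(\f)$ if and only if it lies in $(\F)$.
Hence $\tor(\f) \ge \tor(\F)$.

For (ii), choose $\rho \in \{ r+1,r+2 \}$, and then $\delta$, so that $\rho+3$ and $\rho+\delta+3$ are nonzero in $\kk$.
The system
$$f_1:=a^\rho, \qquad f_2:=b^\rho, \qquad f_3:=\sum_{i=1}^r a^ib^{\rho-i}F_i$$
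is admissible.
We claim that for $H \in S$,
\begin{equation}\label{eq:three}
(ab)^{\rho-1}H \in (\f) \quad \Longleftrightarrow \quad H \in (\F).
\end{equation}
Indeed, $a^{\rho-1-i}b^{i-1}f_3$ is congruent to $(ab)^{\rho-1}F_i$ modulo $(a^\rho,b^\rho)$, which gives the
implication from right to left.
For the converse, regard the elements of $(\f)$ as polynomials in $a,b$ over $S$.
The coefficient of $(ab)^{\rho-1}$ vanishes in all multiples of $f_1$ and $f_2$, and lies in $(\F)$ for all multiples of $f_3$.
This proves (\ref{eq:three}), which implies $\tor(\f) \ge \tor(\F)$.

In both cases the bounds on $\ell$, $k$ and the degrees follow from Proposition~\ref{prop:MM}.
\end{proof}

\section{The complete intersection of a system}\label{sec:variety}

In this section we fix an admissible system $\f=(f_1, \ldots ,f_k)$ in $\kk[t,x_1, \ldots ,x_\ell]$.

\begin{notation}\label{no:variables}
Introduce variables $y_i,z_i$ for $1 \le i \le k$, and write
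$$(v_1, \ldots ,v_M):=(x_1, \ldots ,x_\ell,\ y_1, \ldots ,y_k,\ z_1, \ldots ,z_k), \qquad M=\ell+2k.$$
Introduce further variables $u_1, \ldots ,u_M,e_1,e_2$, and put
$$Q:=e_1e_2+u_1v_1+ \cdots +u_Mv_M.$$
Let $\w$ be the list of all the variables $v_l,u_l,e_1,e_2$.
Thus $(t, \w)$ are coordinates in $\Aff^n$, where $n=2\ell+4k+3$.
Finally, let $\kappa_i:=\delta_i+3$ and $\nu:=\delta_1+2$.
\end{notation}

\begin{definition}\label{def:variety}
The subscheme $X(\f) \subset \Aff^n$ is given by the $k$ equations
$$Q\,f_i=y_i^{\kappa_i}+z_i^{\kappa_i}, \qquad i=1, \ldots ,k.$$
\end{definition}

Both sides of each equation are forms, and the degree of the right side is greater by one than that of the left side.

\begin{lemma}\label{le:extension}
Let $R$ be a finitely generated normal Cohen--Macaulay domain over $\kk$, and $0 \neq \varphi \in R$.
Let $P$ be either $yz$ or $y^\kappa+z^\kappa$, where $\kappa \ge 2$ is nonzero in $\kk$.
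Then $R':=R[y,z]/(P-\varphi)$ is a normal Cohen--Macaulay domain containing $R$, and $\dim R'=\dim R+1$.
\end{lemma}

\begin{proof}
The $R$-module $R'$ is free, with the basis of all monomials not divisible by $yz$ in the first case, and by
$y^\kappa$ in the second.
So $R'$ contains $R$ and embeds in $K[y,z]/(P-\varphi)$, where $K$ is the field of fractions of $R$.
The polynomial $P-\varphi$ is irreducible over $K$.
This is clear for $yz-\varphi$, and for $y^\kappa+(z^\kappa-\varphi)$ it follows from Eisenstein's criterion, since
$z^\kappa-\varphi$ is square-free.
Hence $R'$ is a domain of dimension $\dim R+1$.
It is Cohen--Macaulay, being the quotient of $R[y,z]$ by a nonzero element.

The partial derivatives of $P$ vanish simultaneously only at $y=z=0$.
Outside this locus $\Spec R'$ is smooth over $\Spec R$, and therefore normal.
The locus itself is isomorphic to $\Spec R/(\varphi)$, so it has codimension at least two in $\Spec R'$.
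By Serre's criterion, $R'$ is normal.
\end{proof}

\begin{lemma}\label{le:normal}
The scheme $X(\f)$ is a normal variety containing the line $L=\{ \w=0 \}$.
It is a complete intersection of codimension $k$ in $\Aff^n$.
\end{lemma}

\begin{proof}
Let $e$ be an auxiliary variable, $R_0:=\kk[t, \x,u_1, \ldots ,u_M,e]$, and
$$R_i:=R_{i-1}[y_i,z_i]/(y_i^{\kappa_i}+z_i^{\kappa_i}-ef_i), \qquad i=1, \ldots ,k.$$
By Lemma~\ref{le:extension} and condition (B), each $R_i$ is a normal Cohen--Macaulay domain containing $R_0$.
The element $\varphi:=e-\sum_l u_lv_l$ of $R_k$ is nonzero, because $R_k$ is a polynomial ring in $u_1, \ldots ,u_M$
and the constant term of $\varphi$ is $e$.
So the same lemma applies to $R_k[e_1,e_2]/(e_1e_2-\varphi)$.
The last relation says that $e=Q$, hence this ring is the coordinate ring of $X(\f)$.
Its dimension is $(\ell+M+2)+k+1=n-k$.
The inclusion $L \subset X(\f)$ is obvious.
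\end{proof}

\section{Forced blow-ups}\label{sec:forced}

\begin{theorem}\label{th:forced}
For every admissible system $\f$ we have $\lambda(X(\f))>\tor(\f)$.
\end{theorem}

We prepare the proof by three lemmas.
Let $X:=X(\f)$, and let $X_j$ and $I_j$ be as in Notation~\ref{no:directed}.
Put
$$\Phi_{i,j}:=Q\,f_i-t^j\,(y_i^{\kappa_i}+z_i^{\kappa_i}).$$
Since $\sigma(\Phi_{i,j})=t^{\delta_i+2}\,\Phi_{i,j+1}$, we have
\begin{equation}\label{eq:ideal}
I_j=(\Phi_{1,j}, \ldots ,\Phi_{k,j}):t^\infty.
\end{equation}

\begin{lemma}\label{le:locus}
Let $j \ge 0$.
Then $\ord_q I_j=\nu$ for $q \in L$, and $\ord_q I_j<\nu$ for $q \notin L$.
In particular, the origin is a singular point of $X_j$.
\end{lemma}

\begin{proof}
By condition (A), all $\Phi_{i,0}$ lie in $\ia^\nu$, so $I_j \subset \ia^\nu$ by Remark~\ref{re:directed}, (ii).
The polynomial $\Phi:=\Phi_{1,j}$ has order exactly $\nu$ at each point of $L$, because $Qf_1$ is a nonzero form of degree
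$\nu$ not involving $t$, while $\kappa_1=\nu+1$.
This proves the first assertion.
As $\nu \ge 2$, it implies the last one.

Now suppose that $\ord_q \Phi \ge \nu$ at a point $q \in \Aff^n$.
Then the partial derivatives
$$\frac{\partial \Phi}{\partial u_l}=v_lf_1, \qquad \frac{\partial \Phi}{\partial e_1}=e_2f_1, \qquad
\frac{\partial \Phi}{\partial e_2}=e_1f_1$$
have orders at least $\nu-1=\delta_1+1$ at $q$.
The total degree of $f_1$ is $\delta_1$, so $\ord_q f_1 \le \delta_1$.
Hence $e_1$, $e_2$ and all $v_l$ vanish at $q$.
In particular $y_1$ and $z_1$ vanish, so that $y_1^{\kappa_1}+z_1^{\kappa_1}$ has order greater than $\nu$ at $q$.
It follows that $\ord_q (Qf_1) \ge \nu$, and therefore $\ord_q Q \ge 2$.
Thus all $u_l=\partial Q/\partial v_l$ vanish at $q$ too, and $q \in L$.
\end{proof}

The saturation in (\ref{eq:ideal}) may add many elements to the ideal.
The next lemma shows that they do not remove the torsion prematurely.

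\begin{lemma}\label{le:not_flat}
If $0 \le j<\tor(\f)$, then $X_j$ is not normally flat along $L$ at the origin.
\end{lemma}

\begin{proof}
By Remark~\ref{re:torsion}, there is a form $G \in \kk[t, \x]$, of some degree $\gamma$, such that $t^jG \notin (\f)$, while
$t^sG=\sum_i A_if_i$ for some $s$.
We may assume that each $A_i$ is zero or a form of degree $\gamma-\delta_i$.
Put $\mu:=\gamma+2$, and consider the class of $QG$ in the module $(\ia^\mu+I_j)/(\ia^{\mu+1}+I_j)$.
It is annihilated by $t^s$, because modulo $I_j$ we have
$$t^sQG=\sum_i A_i\,Qf_i \equiv t^j \sum_i A_i\,(y_i^{\kappa_i}+z_i^{\kappa_i}) \in \ia^{\mu+1}.$$
By Remark~\ref{re:directed}, (iii), it remains to prove that this class is nonzero.
Suppose, to the contrary, that $QG-H \in I_j$ for some $H \in \ia^{\mu+1}$.

Let $\Lambda:=\kk[t^{\pm 1}, \x,e_1,e_2]$ and
$$B:=\Lambda[y_1, \ldots ,y_k]\big/\bigl(y_i^{\kappa_i}-t^{-j}e_1e_2f_i,\ \ 1 \le i \le k\bigr).$$
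The $\Lambda$-module $B$ is free, with the basis of the monomials $\prod_i y_i^{\alpha_i}$ such that $0 \le \alpha_i<\kappa_i$.
Let $\pi:\> B \to \Lambda$ assign to an element its coefficient at the basis monomial $1$.
Let $\psi:\> \kk[t, \w] \to B$ be the ring homomorphism which sends all $u_l$ and all $z_i$ to zero, and each other
variable to itself.
Then $\psi(Q)=e_1e_2$ and $\psi(\Phi_{i,j})=0$.
Since $t$ is invertible in $B$, it follows from (\ref{eq:ideal}) that $\psi(I_j)=0$.
Therefore
\begin{equation}\label{eq:compare}
e_1e_2\,G=\pi(\psi(H)).
\end{equation}

The polynomial $H$ is a $\kk[t]$-linear combination of monomials in $\w$ of degrees greater than $\mu$.
The map $\pi \circ \psi$ is $\kk[t]$-linear, and vanishes on all monomials in $\w$ except those of the kind
$$e_1^{a_1}e_2^{a_2}\,\x^\alpha \prod_i y_i^{\kappa_i\beta_i}.$$
Writing $|\beta|:=\sum_i \beta_i$, we find that the image of such a monomial is
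$$t^{-j|\beta|}\,e_1^{a_1+|\beta|}e_2^{a_2+|\beta|}\,\x^\alpha \prod_i f_i^{\beta_i}.$$
On both sides of (\ref{eq:compare}) take the coefficient of $e_1e_2$, and then its homogeneous component of degree
$\gamma$ in $\x$.
On the left we get $G$.
A monomial of $H$ can contribute on the right only if $a_1+|\beta|=a_2+|\beta|=1$, which leaves two cases.

If $|\beta|=0$, then the monomial is $e_1e_2\x^\alpha$ with $|\alpha|=\gamma$.
It has degree $\mu$, so it does not occur in $H$.

If $|\beta|=1$, then $a_1=a_2=0$, and the contribution is a $\kk[t]$-multiple of $t^{-j}\x^\alpha f_i$ for some $i$.

We conclude that $t^jG \in (\f)$, contrary to the choice of $G$.
\end{proof}

\begin{lemma}\label{le:isolated}
Let $0 \le j<\tor(\f)$, let $U$ be an open neighbourhood of the origin in $X_j$, and let $Z \subset U$ be a permissible centre
containing the origin.
Then the origin is an isolated point of $Z$.
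\end{lemma}

\begin{proof}
By Lemmas~\ref{le:order} and \ref{le:locus}, near the origin $Z$ is contained in $L$.
Being smooth, it coincides there either with the origin or with $L$.
The second possibility is excluded by Lemma~\ref{le:not_flat}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:forced}]
Let $X=Y_0 \leftarrow \cdots \leftarrow Y_s$ be a sequence of blow-ups with permissible centres $Z_i \subset Y_i$, where
$s \le \tor(\f)$.
We have to show that $Y_s$ is singular.
We construct, by induction on $i$, a point $q_i \in Y_i$ and an integer $j_i \le i$ such that some neighbourhood of $q_i$
is isomorphic to a neighbourhood of the origin in $X_{j_i}$, with $q_i$ corresponding to the origin.

Let $q_0$ be the origin, and $j_0=0$.
Suppose that $q_i$ and $j_i$ are constructed, where $i<s$.
If $q_i \notin Z_i$, then the blow-up is an isomorphism over a neighbourhood of $q_i$.
In this case let $q_{i+1}$ be the pre-image of $q_i$, and $j_{i+1}:=j_i$.

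If $q_i \in Z_i$, then Lemma~\ref{le:isolated} applies, since $j_i \le i<\tor(\f)$.
Thus, over a neighbourhood of $q_i$, the map $Y_{i+1} \to Y_i$ is the blow-up of the reduced point $q_i$.
By Remark~\ref{re:directed}, (i), $Y_{i+1}$ contains an open set isomorphic to a neighbourhood of the origin in $X_{j_i+1}$.
Let $q_{i+1}$ be the point corresponding to this origin, and $j_{i+1}:=j_i+1$.

By Lemma~\ref{le:locus}, the point $q_s$ is singular on $Y_s$.
\end{proof}

We can now prove the lower bounds announced in the introduction.

\begin{theorem}\label{th:main}
There is an absolute constant $C$ such that, over every algebraically closed field and for all integers $m \ge 1$ and
$d \ge 2$, there exist normal complete intersections $X \subset \Aff^n$ with $n \le Cm$ and
$$\lambda(X)>d^{2^m},$$
of each of the following two kinds:
\begin{enumerate}[(i)]
\item
the ideal of $X$ is generated by a regular sequence of polynomials of total degree at most $Cd$;
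\item
the ideal of $X$ is generated by a regular sequence of three polynomials of total degree at most $C(d+m)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $X=X(\f)$ for the two systems of Lemma~\ref{le:systems}, and apply Lemma~\ref{le:normal} and Theorem~\ref{th:forced}.
The number of variables is $2\ell+4k+3$, and the total degree of the $i$-th equation exceeds that of $f_i$ by at most three.
\end{proof}

\begin{remark}\label{re:parameters}
\begin{enumerate}[(i)]
\item
Given sufficiently large $n$ and $D$, put $m=\lfloor n/(2C) \rfloor$ and $d=\lfloor D/(2C) \rfloor \ge \sqrt D$.
We obtain varieties in at most $n$ variables, defined in degree at most $D$, with $\lambda(X)>D^{2^{cn}}$ for an absolute
constant $c>0$.
If $D \ge n$, they can be taken of codimension three.
\item
By B\'ezout's inequality, the varieties of the second kind have degree $O((d+m)^3)$.
For $d=2$ both the dimension and the degree of $X$ are polynomial in $m$, while $\lambda(X)>2^{2^m}$.
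\item
A permissible resolution restricts to a permissible resolution of any non-empty open subset.
So the same bounds hold for the projective closure of $X$.
They also hold for any embedded resolution which induces permissible blow-ups on the strict transforms of $X$
until these become smooth.
\end{enumerate}
\end{remark}

\begin{corollary}\label{cor:quadrics}
There is an absolute constant $c>0$ such that for every sufficiently large $n$ there exists a normal complete intersection
$X \subset \Aff^n$, given by equations of total degree at most two, with $\lambda(X)>2^{2^{cn}}$.
\end{corollary}

\begin{proof}
Start with $X(\f)$, where $\f$ is the system of Lemma~\ref{le:systems}, (i), for $d=2$.
Add a variable $e$ and the equation $e=Q$, and replace $Q$ by $e$ in the other equations.
Each of these $O(m)$ equations now has at most four terms, of bounded total degree.
Express every term through a bounded number of new variables, each defined by an equation of the kind
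$\zeta=\zeta'\zeta''$.
The original equations become linear.
We have added $O(m)$ variables and the same number of equations, and have replaced $X(\f)$ by an isomorphic variety.
It remains to choose $m$ proportional to $n$, and to set all unused coordinates equal to zero.
\end{proof}

\section{Normal flatness along a line}\label{sec:upper}

Let $X \subset \Aff^n$ be any variety containing the line $L$, and let $X_j$, $I_j$ be as in Notation~\ref{no:directed}.
Denote by $\theta(X)$ the least $j$ such that $X_j$ is normally flat along $L$ at the origin.
This is the quantity bounded from below in Lemma~\ref{le:not_flat}.
We now bound it from above.

Let $J_j \subset \kk[t, \w]$ be the ideal generated by the lowest homogeneous components, with respect to $\w$, of the
elements of $I_j$, and let $J:=J_0$.
Thus
$$\kk[t, \w]/J_j \cong \bigoplus_{\mu \ge 0}(\ia^\mu+I_j)/(\ia^{\mu+1}+I_j).$$

\begin{lemma}\label{le:stabilize}
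If $j \ge \tor(J)$, then $J_j=J:t^\infty$.
Hence $\theta(X) \le \tor(J)$.
\end{lemma}

\begin{proof}
Every element of $I_j$ equals $t^{-s}\sigma^j(\Phi)$ for some $\Phi \in I$ and $s \ge 0$.
Its lowest component differs from that of $\Phi$ by an integer power of $t$.
Therefore $J_j \subset J:t^\infty$.

Conversely, let $\tau:=\tor(J)$, and let $G \in J:t^\infty$ be a nonzero form of degree $\mu$.
Since $t^\tau G \in J$, there is $\Phi \in I$ with $\Phi-t^\tau G \in \ia^{\mu+1}$.
The polynomial $\sigma^j(\Phi-t^\tau G)$ is divisible by $t^{j(\mu+1)}$.
So, for $j \ge \tau$, the element $t^{-\tau-j\mu}\sigma^j(\Phi)$ is a polynomial.
It belongs to $I_j$ and has the lowest component $G$.
This proves the equality, and the last assertion follows from Remark~\ref{re:directed}, (iii).
\end{proof}

\begin{proposition}[\cite{Dube}]\label{prop:Dube}
An ideal generated by polynomials of total degree at most $D$ in $n$ variables over a field has, for every monomial order,
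a Gr\"obner basis of total degree at most $2(D^2/2+D)^{2^{n-1}}$.
\end{proposition}

\begin{theorem}\label{th:line}
Let $\theta(n,D)$ be the supremum of $\theta(X)$ over all varieties $X \subset \Aff^n$ which contain $L$ and whose ideals are
generated in total degree at most $D$.
There are absolute constants $c,C>0$ such that, for all sufficiently large $n$ and $D$,
$$D^{2^{cn}} \le \theta(n,D) \le D^{2^{Cn}}.$$
\end{theorem}

\begin{proof}
The lower bound follows from Lemmas~\ref{le:systems} and \ref{le:not_flat}, with the parameters chosen as in
Remark~\ref{re:parameters}, (i), and the unused coordinates set equal to zero.

For the upper bound it is enough, by Lemma~\ref{le:stabilize}, to estimate $\tor(J)$.
Let $\Phi_1, \Phi_2, \ldots$ be generators of $I$ of total degree at most $D$.
With two new variables $s,s'$, consider the ideal
$$\widetilde I:=\bigl(1-ss',\ \Phi_1(t,s\w),\ \Phi_2(t,s\w), \ldots \bigr) \cap \kk[t,s, \w].$$
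It is spanned by the polynomials $s^{-\mu}\Phi(t,s\w)$, where $\mu$ is an integer and $\Phi \in I \cap \ia^\mu$
(for $\mu \le 0$ the second condition is void).
So $J$ is the image of $\widetilde I$ under the substitution $s=0$.
By Proposition~\ref{prop:Dube}, applied to an order eliminating $s'$, the ideals $\widetilde I$ and $J$ are generated in
total degree at most $D_1=D^{2^{O(n)}}$.

Homogenize these generators of $J$ with respect to the total degree, using one more variable, and let $J'$ be the ideal
which they generate.
Take a homogeneous Gr\"obner basis of $J'$ for the reverse lexicographic order in which $t$ is the last variable.
By Proposition~\ref{prop:Dube}, it can be chosen of total degree at most $D_2=D_1^{2^{O(n)}}=D^{2^{O(n)}}$.
Dividing each of its elements by the highest possible power of $t$ gives generators of $J':t^\infty$
(see \cite[Proposition~15.12]{Eisenbud}).
Hence $t^{D_2}(J':t^\infty) \subset J'$.
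Dehomogenization commutes with saturation by $t$, so $\tor(J) \le D_2$.
\end{proof}

\begin{remark}
For a hypersurface of degree $D$ the ideal $J$ is generated by one form of total degree at most $D$, so
Lemma~\ref{le:stabilize} gives $\theta(X) \le D$.
Thus our method cannot give a doubly exponential bound in codimension one.
We do not know whether $\lambda(X)$ can be doubly exponential for hypersurfaces, or for complete intersections of
codimension two.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BS}
D.~Bayer and M.~Stillman.
\newblock On the complexity of computing syzygies.
\newblock {\em J. Symbolic Comput.}, 6:135--147, 1988.

\bibitem{Bennett}
B.~M. Bennett.
\newblock On the characteristic functions of a local ring.
\newblock {\em Ann. of Math. (2)}, 91:25--87, 1970.

\bibitem{BGMW}
E.~Bierstone, D.~Grigoriev, P.~Milman, and J.~W{\l}odarczyk.
\newblock Effective Hironaka resolution and its complexity.
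\newblock {\em Asian J. Math.}, 15(2):193--228, 2011.

\bibitem{BM}
E.~Bierstone and P.~D. Milman.
\newblock Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant.
\newblock {\em Invent. Math.}, 128:207--302, 1997.

\bibitem{Blanco}
R.~Blanco.
\newblock Complexity of Villamayor's algorithm in the non-exceptional monomial case.
\newblock {\em Internat. J. Math.}, 20:659--678, 2009.

\bibitem{BEP}
A.~Bravo, S.~Encinas, and B.~Pascual-Escudero.
\newblock Nash multiplicities and resolution invariants.
\newblock {\em Collect. Math.}, 68:175--217, 2017.

\bibitem{Bruns}
W.~Bruns.
\newblock ``Jede'' endliche freie Aufl\"osung ist freie Aufl\"osung eines von drei Elementen erzeugten Ideals.
\newblock {\em J. Algebra}, 39:429--439, 1976.

\bibitem{Chistov}
A.~L. Chistov.
\newblock Double-exponential lower bound for the degree of any system of generators of a polynomial prime ideal.
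\newblock {\em St. Petersburg Math. J.}, 20:983--1001, 2009.

\bibitem{CJS}
V.~Cossart, U.~Jannsen, and S.~Saito.
\newblock Canonical embedded and non-embedded resolution of singularities for excellent two-dimensional schemes.
\newblock arXiv:0905.2191.

\bibitem{Dube}
T.~W. Dub\'e.
\newblock The structure of polynomial ideals and Gr\"obner bases.
\newblock {\em SIAM J. Comput.}, 19:750--773, 1990.

\bibitem{Eisenbud}
D.~Eisenbud.
\newblock {\em Commutative algebra with a view toward algebraic geometry}, volume 150 of {\em Graduate Texts in Mathematics}.
\newblock Springer-Verlag, New York, 1995.

\bibitem{Hickel}
M.~Hickel.
\newblock Sur quelques aspects de la g\'eom\'etrie de l'espace des arcs trac\'es sur un espace analytique.
\newblock {\em Ann. Fac. Sci. Toulouse Math. (6)}, 14:1--50, 2005.

\bibitem{Hironaka}
H.~Hironaka.
\newblock Resolution of singularities of an algebraic variety over a field of characteristic zero. I, II.
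\newblock {\em Ann. of Math. (2)}, 79:109--326, 1964.

\bibitem{LJ}
M.~Lejeune-Jalabert.
\newblock Courbes trac\'ees sur un germe d'hypersurface.
\newblock {\em Amer. J. Math.}, 112:525--568, 1990.

\bibitem{MM}
E.~W. Mayr and A.~R. Meyer.
\newblock The complexity of the word problems for commutative semigroups and polynomial ideals.
\newblock {\em Adv. Math.}, 46:305--329, 1982.

\bibitem{McCullough}
J.~McCullough.
\newblock A family of ideals with few generators in low degree and large projective dimension.
\newblock {\em Proc. Amer. Math. Soc.}, 139:2017--2023, 2011.

\bibitem{MP}
J.~McCullough and I.~Peeva.
\newblock Counterexamples to the Eisenbud--Goto regularity conjecture.
\newblock {\em J. Amer. Math. Soc.}, 31:473--496, 2018.

\bibitem{Teitelbaum}
J.~Teitelbaum.
\newblock The computational complexity of the resolution of plane curve singularities.
\newblock {\em Math. Comp.}, 54:797--837, 1990.

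\bibitem{Villamayor89}
O.~Villamayor.
\newblock Constructiveness of Hironaka's resolution.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 22:1--32, 1989.

\bibitem{Villamayor14}
O.~Villamayor.
\newblock Equimultiplicity, algebraic elimination, and blowing-up.
\newblock {\em Adv. Math.}, 262:313--369, 2014.

\bibitem{Wlodarczyk05}
J.~W{\l}odarczyk.
\newblock Simple Hironaka resolution in characteristic zero.
\newblock {\em J. Amer. Math. Soc.}, 18:779--822, 2005.

\bibitem{Wlodarczyk15}
J.~W{\l}odarczyk.
\newblock Singular implicit and inverse function theorems. Strong resolution with normally flat centers.
\newblock arXiv:1510.03480.

\end{thebibliography}

\end{document}
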